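\documentclass{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Equiangular lines for every odd reciprocal angle]{Large equiangular line systems \\ for every odd reciprocal angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to an absolute constant factor, the maximum cardinality of an equiangular line system in $\R^d$ with common angle $\alpha$, for every $\alpha$ and every $d \geqslant \alpha^{-3}$.
The new ingredient is a construction, valid for every odd integer $a\geqslant 3$, of $\Omega(a^4)$ lines with common angle $1/a$ in dimension $a^3$.
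It superimposes strongly regular graphs defined over different prime fields.
We also find a necessary and sufficient condition on the angle and the dimension for the maximum to grow faster than the dimension.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Let $0<\alpha<1$.
A system of lines through the origin of $\R^d$ is \textbf{equiangular} with \textbf{common angle} $\alpha$ if unit vectors on any two of its lines have inner product $\pm\alpha$.
We write $N_\alpha(d)$ for the largest cardinality of such a system and $N(d)$ for the maximum of $N_\alpha(d)$ over $\alpha$.
After a long series of improvements, among them the bound $N(18)\leqslant 60$ of Greaves~\cite{Greaves}, recent preprints \cite{DLY,GPZ} complete the determination of $N(d)$ for $d\leqslant 41$.
When $\alpha$ is fixed and $d\to\infty$, the asymptotics of $N_\alpha(d)$ were found by Jiang, Tidor, Yao, Zhang, and Zhao~\cite{JTYZZ}.

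This article concerns the problem of Lemmens and Seidel~\cite{LS} of finding $N_\alpha(d)$, with both $\alpha$ and $d$ allowed to vary.
By a theorem of Neumann, $N_\alpha(d)$ lies between $d$ and $2d$ unless $a=1/\alpha$ is an odd integer.
For odd $a$, Balla~\cite{Balla} proved that $N_{1/a}(d)\leqslant\max\{a^4/2,2d\}$.
He observed that the term $a^4$ has the right order for two families of angles.
For $a=2^t+1$, de Caen~\cite{deCaen} constructed $\Omega(a^4)$ lines in dimension $O(a^2)$.
For $a=2q-1$ with $q$ a prime power, strongly regular graphs of Metz give $\Omega(a^4)$ lines in dimension $O(a^3)$ (see also \cite{RST}).
Each construction depends on a finite field whose order determines $a$, and these values of $a$ have density zero.

We show that no arithmetic condition on $a$ is needed beyond Neumann's.
Our main result (Theorem~\ref{thm:main}) is that, for an absolute constant $c>0$,
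\[
	N_{1/a}(d)\geqslant c\min\{d^2/a^2,\;a^4\}\qquad\text{for every odd $a\geqslant 3$ and every $d$.}
\]
This determines the order of magnitude of $N_\alpha(d)$ for all $\alpha$ and all $d\geqslant\alpha^{-3}$ (Corollary~\ref{cor:order}).
It also leads to a joint converse of Neumann's theorem, the relative bound, and Balla's bound.
Namely, $N_\alpha(d)/d$ tends to infinity precisely when $a=1/\alpha$ is eventually an odd integer and $(1-o(1))a^2\leqslant d=o(a^4)$ (Corollary~\ref{cor:iff}).

Table~\ref{tab:order} summarises the bounds.
For general odd $a$ we do not determine the order of magnitude when $d$ lies between $a^2$ and $a^3$, and we do not improve the known bounds on $N(d)$.

\begin{table}[htbp]
\begin{center}
\begin{tabular}{c|cccc}
	& $d\leqslant(1-\eta)a^2$ & $a^2\leqslant d\leqslant a^3$ & $a^3\leqslant d\leqslant a^4$ & $d\geqslant a^4$\\ \hline
	lower bound & $d$ & $d^2/a^2$ & $a^4$ & $d$\\
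	upper bound & $d/\eta$ & $a^4$ & $a^4$ & $d$
\end{tabular}
\end{center}
\caption{Bounds for $N_{1/a}(d)$ for all odd $a\geqslant3$, up to absolute constant factors. The two middle lower bounds are proved here.}
\label{tab:order}
\end{table}

We denote the identity and all-ones matrices by $I$ and $J$, the all-ones vector by $\mathbf 1$, and the entrywise product of matrices by $\circ$.
Let $a>1$.
Given $n$ equiangular lines in $\R^d$ with common angle $1/a$, choose a vector of squared length $a$ on each.
Their Gram matrix is
\begin{equation}\label{eqn:gram}
	G=aI+S=(a-1)I+J-2A,
\end{equation}
where $S$ is a \textbf{Seidel matrix} (symmetric, with $0$ on the diagonal and $\pm1$ elsewhere) and $A$ is the adjacency matrix of a graph.
The graphs that arise from the different choices of vectors form the \textbf{switching class} of the system.
Conversely, any positive semidefinite matrix of the form \eqref{eqn:gram} with rank at most $d$ gives such a system.
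Taking $A=0$ shows that $N_{1/a}(d)\geqslant d$.

In Section~\ref{sec:known} we state the results that we quote.
Section~\ref{sec:super} contains the main construction and Section~\ref{sec:linear} treats dimensions close to $a^2$.
We combine them in Section~\ref{sec:order}.
In Section~\ref{sec:sparse} we show that the dimension $a^3$ cannot be lowered for switching classes containing a sparse graph, and we find the asymptotic constant when that graph is regular.
Section~\ref{sec:quadratic} extends de Caen's construction to further angles, and Section~\ref{sec:open} lists some open problems.

\section{Known results}
\label{sec:known}

\subsection{Upper bounds}

\begin{theorem}\label{thm:upper}
Let $a>1$ be real and let $d$ be a positive integer.
\begin{enumerate}[(a)]
	\item \textup{(Neumann, see \cite{LS})} If $N_{1/a}(d)>2d$ then $a$ is an odd integer.
	\item \textup{(Relative bound, see \cite{LS})} If $d<a^2$ then $N_{1/a}(d)\leqslant d(a^2-1)/(a^2-d)$.
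	\item \textup{(Balla \cite[Theorem 1.1]{Balla})} We have $N_{1/a}(d)\leqslant\max\{(a^2-1)(a^2-2)/2,\,2d\}$.
\end{enumerate}
\end{theorem}

\subsection{Primes and designs}

Besides the prime number theorem for arithmetic progressions, we need two facts about primes.

\begin{theorem}\label{thm:primes}\leavevmode
\begin{enumerate}[(a)]
	\item Let $r_1,r_2,r_3$ be odd.
	Every sufficiently large integer $N\equiv r_1+r_2+r_3\pmod 8$ is a sum of three distinct primes $p_i\equiv r_i\pmod 8$, each greater than $N/4$.
	\item \textup{(Baker, Harman, and Pintz \cite{BHP})} For all sufficiently large $x$, the interval $[x-x^{0.525},x]$ contains a prime.
\end{enumerate}
\end{theorem}

Part (a) is a standard form of Vinogradov's three primes theorem.
It is a special case of \cite[Corollary 1.7]{GT}, applied to the forms $8x+r_1$, $8y+r_2$, and $N-(8x+r_1)-(8y+r_2)$ on the region where these three values are in increasing order and exceed $N/4$.

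\begin{theorem}\label{thm:designs}\leavevmode
\begin{enumerate}[(a)]
	\item \textup{(Paley \cite{Paley})} For every odd prime $p$ there is a Hadamard matrix of order $2(p+1)$.
	\item \textup{(Wilson \cite{Wilson})} For fixed $k\geqslant2$, there is a $2$-$(v,k,1)$ design for every sufficiently large $v\equiv1\pmod{k(k-1)}$.
\end{enumerate}
\end{theorem}

\section{Superimposing strongly regular graphs}
\label{sec:super}

In this section we construct systems of $\Omega(d^2/a^2)$ lines for $d$ between the orders $a^2\log a$ and $a^3$.
We pass from graphs to lines as follows.

\begin{lemma}\label{lem:lines}
Let $A$ be the adjacency matrix of a graph $\Gamma$ on $n$ vertices, let $m>0$, and let $\gamma\leqslant1/2$.
Suppose that $M=mI-A+\gamma J$ is positive semidefinite with rank at most $d-1$.
Then there is a system of $n$ equiangular lines in $\R^d$ with common angle $1/(2m+1)$ whose switching class contains $\Gamma$.
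\end{lemma}
\begin{proof}
For $a=2m+1$, the matrix \eqref{eqn:gram} equals $2M+(1-2\gamma)J$.
\end{proof}

If several graphs on one vertex set are edge-disjoint, then we can add their matrices $M$.
The parameters $m$ add, while the rank is subadditive.
Our plan is to do this with graphs for which $m+1$ is prime.

\subsection{One prime}

Let $p$ be an odd prime, let $\nu$ be a quadratic nonresidue modulo $p$, and set
\[
	Q_\nu(x)=x_1^2+x_2^2+x_3^2+\nu x_4^2 .
\]
Let $\Gamma_p$ be the graph on $\F_p^4$ in which distinct $x$ and $y$ are adjacent when $Q_\nu(x-y)=0$, and let $A_p$ be its adjacency matrix.
This is the strongly regular affine polar graph $VO_4^-(p)$.
Its spectrum is well known~\cite{BVM}; we include the calculation.

\begin{lemma}\label{lem:polar}
The graph $\Gamma_p$ has valency $(p-1)(p^2+1)$, and the matrix $M_p=(p-1)I-A_p+J/p$ is positive semidefinite with rank $p^3-p^2+p$.
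\end{lemma}
\begin{proof}
Write $e(t)=\exp(2\pi i t/p)$ and $Q^*(\xi)=\xi_1^2+\xi_2^2+\xi_3^2+\xi_4^2/\nu$.
The characters $x\mapsto e(\xi\cdot x)$ form an eigenbasis for $A_p$ and $J$.
The quadratic Gauss sum has fourth power $p^2$, and $\nu$ is a nonresidue.
Hence, for $t\ne0$, completing the square gives
\[
	\sum_{x}e\bigl(tQ_\nu(x)+\xi\cdot x\bigr)=-p^2\,e\bigl(-Q^*(\xi)/(4t)\bigr).
\]
The eigenvalue of $A_p+I$ at $\xi$ is therefore
\[
	\frac1p\sum_{t\in\F_p}\sum_x e\bigl(tQ_\nu(x)+\xi\cdot x\bigr)=p^3[\xi=0]-p^2[Q^*(\xi)=0]+p,
\]
where a bracket equals $1$ if the condition inside holds and $0$ otherwise.
Taking $\xi=0$ gives the valency.
The eigenvalue of $M_p$ at $\xi$ is $p^2[Q^*(\xi)=0]$.
Thus $M_p$ is positive semidefinite with rank $p^{-2}\tr M_p=p^3-p^2+p$.
\end{proof}

Deleting a parallel class of cliques increases $m$ by one and the rank by at most $p^3$.
(Changing the graph inside the blocks of a partition is also used to vary the angle in~\cite{DLY}.)

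\begin{lemma}\label{lem:delete}
Let $0\leqslant j\leqslant p^2+1$ be an integer.
Then $\Gamma_p$ has a regular spanning subgraph, with adjacency matrix $A_{p,j}$, such that
\[
	M_{p,j}=(p-1+j)I-A_{p,j}+J/p
\]
is positive semidefinite with rank at most $(j+1)p^3$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:polar}, the form $Q_\nu$ vanishes on exactly $p^2+1$ one-dimensional subspaces.
Choose $j$ of them, $U_1,\dots,U_j$, and let $B_h$ be the matrix with $(x,y)$-entry $[x-y\in U_h]$.
Each $B_h$ is a direct sum of $p^3$ all-ones blocks, so it is positive semidefinite with rank $p^3$.
The matrices $B_h-I$ are the adjacency matrices of edge-disjoint regular spanning subgraphs of $\Gamma_p$.
Set $A_{p,j}=A_p-\sum_h(B_h-I)$.
Then $M_{p,j}=M_p+\sum_hB_h$.
\end{proof}

\subsection{Several primes}

The next proposition is the key step.
It places large induced subgraphs of several graphs $\Gamma_p$ on a single vertex set so that no edge is repeated.

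\begin{proposition}\label{pro:glue}
Let $P\geqslant3$ be real and let $p_1,\dots,p_k$, where $k\geqslant1$, be distinct primes greater than $P$.
Suppose that each $p_i$ is congruent to $3$ or $5$ modulo $8$ and that $\gamma=\sum_i1/p_i\leqslant1/2$.
Let $j\in\{0,\dots,7\}$ and set
\[
	m=j+\sum_{i=1}^k(p_i-1),\qquad d=1+jp_1^3+\sum_{i=1}^kp_i^3.
\]
Then $N_{1/(2m+1)}(d)\geqslant(P/3)^4$.
\end{proposition}
\begin{proof}
The integer $2$ is a nonresidue modulo each $p_i$.
Hence all the graphs $\Gamma_{p_i}$ can be defined by reducing the same positive definite integral form $Q_2$.
Let
\[
	X=\{0,1,\dots,\lfloor P/3\rfloor\}^4\subset\Z^4 .
\]
Then $|X|\geqslant(P/3)^4$, and reduction modulo $p_i$ embeds $X$ in $\F_{p_i}^4$ for each $i$.
For distinct $x,y\in X$ we have
\[
	0<Q_2(x-y)\leqslant 5P^2/9<P^2 .
\]
So the integer $Q_2(x-y)$ is divisible by at most one of the primes $p_i$.
In other words, the graphs induced on $X$ by $\Gamma_{p_1},\dots,\Gamma_{p_k}$ are edge-disjoint.

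Let $M$ be the sum of the principal submatrices indexed by $X$ of the matrices $M_{p_1,j},M_{p_2},\dots,M_{p_k}$.
By edge-disjointness, $M=mI-A+\gamma J$, where $A$ is the adjacency matrix of a graph on $X$.
By Lemmas~\ref{lem:polar} and~\ref{lem:delete}, the matrix $M$ is positive semidefinite with rank at most $d-1$.
Now apply Lemma~\ref{lem:lines}.
\end{proof}

It remains to choose the primes.

\begin{lemma}\label{lem:sum}
Let $m$ be a sufficiently large integer and let $3\sqrt{m\log m}\leqslant P\leqslant m/5$.
Then $m=j+\sum_{i=1}^k(p_i-1)$ for some $j\in\{0,\dots,7\}$ and some distinct primes $p_i\in(P,4P]$, each congruent to $3$ or $5$ modulo $8$.
\end{lemma}
\begin{proof}
There are $(1+o(1))P/(4\log P)$ primes $p\equiv5\pmod8$ in $(P,2P]$.
So the sum of $p-1$ over these primes is at least $P^2/(5\log P)$, which exceeds $m$.
Starting from $m$, subtract these numbers $p-1$ one at a time for as long as the remainder is at least $7P$.
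Since $m\geqslant5P$, the final remainder $R$ satisfies $5P\leqslant R<7P$.

Choose $j\in\{0,\dots,7\}$ such that $N=R+3-j\equiv1\pmod8$.
Then $4P\leqslant N\leqslant 8P$.
By Theorem~\ref{thm:primes}(a), we can write $N=q_1+q_2+q_3$ for distinct primes $q_i\equiv3\pmod8$ greater than $N/4$.
Each $q_i$ is then less than $N/2$, so it lies in $(P,4P]$.
These primes differ modulo $8$ from those already used, and $R=j+\sum_i(q_i-1)$.
\end{proof}

\begin{corollary}\label{cor:glue}
Let $a=2m+1$ be a sufficiently large odd integer and let $3\sqrt{m\log m}\leqslant P\leqslant m/5$.
If $d\geqslant128aP^2$ then $N_{1/a}(d)\geqslant(P/3)^4$.
\end{corollary}
\begin{proof}
Take the primes given by Lemma~\ref{lem:sum}.
Their number satisfies $k\leqslant m/(P-1)\leqslant2m/P$.
Hence $\gamma\leqslant2m/P^2\leqslant1/4$, and Proposition~\ref{pro:glue} applies.
Since $m/P\geqslant5$, the resulting dimension is at most
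\[
	(k+8)(4P)^3\leqslant\frac{4m}{P}\cdot64P^3\leqslant128aP^2.\qedhere
\]
\end{proof}

\section{Line systems from linear spaces}
\label{sec:linear}

For dimensions below the order $a^2\log a$ we adapt the classical construction from Steiner systems \cite{GS,FMT}.
That construction needs a Hadamard matrix of order $a+1$.
We replace it by a partial Hadamard matrix built from three primes, following de Launey and Gordon~\cite{dLG}.
A \textbf{linear space} is a finite set of points with a family of subsets, called blocks, such that any two points lie in exactly one block.

\begin{lemma}\label{lem:steiner}
Let $a$ be a sufficiently large odd integer.
Suppose that there is a linear space with $v$ points and $b$ blocks in which each point lies in exactly $\rho\leqslant a$ blocks.
Then $N_{1/a}\bigl(b+(a-\rho)v\bigr)\geqslant va/4$.
\end{lemma}
\begin{proof}
Let $L$ be whichever of $a-1$ and $a+1$ is divisible by $4$.
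By Theorem~\ref{thm:primes}(a), the odd number $L/2-3$ is a sum of three odd primes $p_i>(L/2-3)/4$.
By Theorem~\ref{thm:designs}(a), there are Hadamard matrices of the orders $2(p_i+1)$.
These orders sum to $L$ and each exceeds $a/4$.
Placing the first $\lceil a/4\rceil$ rows of the three matrices side by side gives $\lceil a/4\rceil$ pairwise orthogonal vectors in $\{\pm1\}^L$.
After deleting or appending one coordinate, we obtain a set $W\subset\{\pm1\}^a$ of the same size whose pairwise inner products are $\pm1$.

Add $a-\rho$ singleton blocks at each point, and index the coordinates of $\R^{b+(a-\rho)v}$ by the blocks.
For each point $x$, place a copy of $W$ on the $a$ coordinates indexed by the blocks through $x$.
Vectors belonging to distinct points share exactly one nonzero coordinate.
Thus all $v|W|$ vectors have squared length $a$ and pairwise inner products $\pm1$.
\end{proof}

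\begin{corollary}\label{cor:steiner}
The following hold for odd $a$.
\begin{enumerate}[(a)]
	\item If $a$ is sufficiently large then $N_{1/a}(2a^2)\geqslant a^{2.4}/5$.
	\item Fix an integer $k\geqslant2$. If $a$ is sufficiently large and $d\geqslant\bigl(1-\frac1{2k}\bigr)a^2$, then $N_{1/a}(d)\geqslant(k-1)a^2/5$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (a), use Theorem~\ref{thm:primes}(b) to find a prime $p$ with $0\leqslant a-1-p\leqslant a^{0.525}$, and set $k=\lfloor a^{0.4}\rfloor$.
Restrict the affine plane over $\F_p$ to a union of $k$ parallel lines.
This gives a linear space with $v=kp$, $b=p^2+k$, and $\rho=p+1$.
For large $a$ we have $b+(a-\rho)v\leqslant2a^2$ and $va/4\geqslant a^{2.4}/5$.

For (b), let $\rho$ be the largest multiple of $k$ not exceeding $a$, and set $v=\rho(k-1)+1$.
Theorem~\ref{thm:designs}(b) gives a linear space with these parameters and with $b=v\rho/k$.
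We have $b+(a-\rho)v=(1-1/k)a^2+O_k(a)$ and $va/4=(k-1)a^2/4+O_k(a)$.
In both cases the claim follows from Lemma~\ref{lem:steiner}.
\end{proof}

\section{The order of magnitude}
\label{sec:order}

We are now in a position to prove the main result.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, for every odd integer $a\geqslant3$ and every positive integer $d$,
\[
	N_{1/a}(d)\geqslant c\min\{d^2/a^2,\;a^4\}.
\]
\end{theorem}
\begin{proof}
Since $N_{1/a}(d)\geqslant1$, finitely many values of $a$ can be accommodated by decreasing $c$.
So assume that $a=2m+1$ is large.

If $d\leqslant2a^2$ then $N_{1/a}(d)\geqslant d\geqslant d^2/(2a^2)$.
If $2a^2\leqslant d\leqslant576a^2\log a$ then Corollary~\ref{cor:steiner}(a) gives $N_{1/a}(d)\geqslant a^{2.4}/5\geqslant d^2/a^2$.

Finally, suppose that $d\geqslant576a^2\log a$, and set
\[
	P=\min\Bigl\{\sqrt{d/(128a)},\;m/5\Bigr\}.
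\]
We have $d/(128a)\geqslant\frac92a\log a\geqslant9m\log m$, so Corollary~\ref{cor:glue} applies.
It gives
\[
	N_{1/a}(d)\geqslant\frac1{81}\min\Bigl\{\frac{d^2}{128^2a^2},\;\frac{m^4}{625}\Bigr\}.\qedhere
\]
\end{proof}

Theorem~\ref{thm:main}, Theorem~\ref{thm:upper}, and the bound $N_\alpha(d)\geqslant d$ together give the following.

\begin{corollary}\label{cor:order}
Let $0<\alpha<1$ and let $d\geqslant\alpha^{-3}$.
Then, with absolute implied constants,
\[
	N_\alpha(d)=
	\begin{cases}
		\Theta(\alpha^{-4}+d), & \text{if $1/\alpha$ is an odd integer;}\\
		\Theta(d), & \text{otherwise.}
	\end{cases}
\]
\end{corollary}

The next corollary has no restriction on the dimension.

\begin{corollary}\label{cor:iff}
Let $(a_i)$ be a sequence of real numbers greater than $1$ and let $(d_i)$ be a sequence of positive integers.
Then $N_{1/a_i}(d_i)/d_i\to\infty$ if and only if all of the following hold:
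\begin{enumerate}[(a)]
	\item $a_i$ is an odd integer for all sufficiently large $i$;
	\item $\liminf d_i/a_i^2\geqslant1$;
	\item $d_i/a_i^4\to0$.
\end{enumerate}
\end{corollary}
\begin{proof}
Each condition is necessary by the corresponding part of Theorem~\ref{thm:upper}.
Conversely, assume all three.
By (c) we have $a_i\to\infty$.
Passing to subsequences, it suffices to treat the case in which $d_i/a_i^2$ has a limit $\theta\in[1,\infty]$.
If $\theta=\infty$ then, by Theorem~\ref{thm:main},
\[
	N_{1/a_i}(d_i)/d_i\geqslant c\min\{d_i/a_i^2,\;a_i^4/d_i\}\to\infty .
\]
If $\theta$ is finite then Corollary~\ref{cor:steiner}(b) gives $\liminf N_{1/a_i}(d_i)/d_i\geqslant(k-1)/(5\theta)$ for every $k\geqslant2$.
\end{proof}

\section{Sparse graphs in the switching class}
\label{sec:sparse}

For $0<\delta<1/2$, call a graph on $n$ vertices \textbf{$\delta$-sparse} if its average valency is at most $(1/2-\delta)n$.
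The graph in Proposition~\ref{pro:glue} has average valency at most $m+\gamma n$, because $\mathbf 1^\top M\mathbf 1\geqslant0$.
Hence the systems of Corollary~\ref{cor:glue} have $(1/5)$-sparse graphs in their switching classes.
In this section we examine how large such systems can be.

The upper bounds below follow ideas of Balla~\cite{Balla}; see also \cite{Ihringer,RST}.
They rest on the identity
\begin{equation}\label{eqn:schur}
	G\circ G=(a^2-1)I+J
\end{equation}
and on the fact that entrywise products of positive semidefinite matrices are positive semidefinite.

\begin{proposition}\label{pro:threshold}
Suppose that a system of $n$ equiangular lines in $\R^d$ with common angle $1/a$ has a $\delta$-sparse graph in its switching class, where $\delta a\geqslant1$.
Then $n\leqslant ad/\delta$.
\end{proposition}
\begin{proof}
Let $G$ be the matrix \eqref{eqn:gram} for this graph.
Since $\mathbf 1^\top G\mathbf 1\geqslant2\delta n^2$, its largest eigenvalue $\lambda$ is at least $2\delta n$.
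Let $\mathbf g$ be a $\lambda$-eigenvector with $\mathbf g^\top\mathbf g=\lambda$, and set $D=\operatorname{diag}(\mathbf g)$.
Then $H=G-\mathbf g\mathbf g^\top$ is positive semidefinite with rank at most $d-1$.
In particular $g_i^2\leqslant a$ for all $i$.
The matrix
\[
	T=G\circ G-H\circ H=(\mathbf g\circ\mathbf g)(\mathbf g\circ\mathbf g)^\top+2DHD
\]
has rank at most $d$, and $\tr T=\sum_i(2ag_i^2-g_i^4)\geqslant a\lambda$.
By \eqref{eqn:schur}, the matrix $(a^2-1)I+J-T$ is positive semidefinite.
Taking its trace over the column space of $T$ gives $\tr T\leqslant(a^2-1)d+n$.
Therefore $2\delta an\leqslant a^2d+n\leqslant a^2d+\delta an$.
\end{proof}

\begin{remark}
For fixed $\delta$, Proposition~\ref{pro:threshold} shows that such a system of $\Omega(a^4)$ lines needs dimension $\Omega(a^3)$.
So the exponent $3$ in Corollary~\ref{cor:order} cannot be lowered by using graphs whose edge density stays below $1/2$ by a fixed amount.
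\end{remark}

Switching classes containing a regular graph are the subject of~\cite{Greaves}.
When this graph is sparse and the dimension is a little larger, we can determine the maximum asymptotically.

\begin{theorem}\label{thm:regular}
Fix $0<\delta<1/2$.
Let $a\to\infty$ through the odd integers and let $a^{3.525}\leqslant d=o(a^4)$.
Among equiangular line systems in $\R^d$ with common angle $1/a$ that have a $\delta$-sparse regular graph in their switching class, the largest cardinality is $(1+o(1))a^4/16$.
\end{theorem}
\begin{proof}
Write $a=2m+1$.
By Theorem~\ref{thm:primes}(b), there is a prime $p$ such that $j=m+1-p$ satisfies $0\leqslant j\leqslant(m+1)^{0.525}$.
Lemmas~\ref{lem:lines} and~\ref{lem:delete} give $p^4=(1+o(1))m^4$ lines in dimension $(j+1)p^3+1\leqslant a^{3.525}$.
Their switching class contains a regular graph of valency less than $p^3$.
This proves the lower bound.

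For the upper bound, take a system of $n\geqslant m^4$ lines whose matrix \eqref{eqn:gram} comes from a $k$-regular graph with $k\leqslant(1/2-\delta)n$.
Let $\theta_1,\dots,\theta_{n-1}$ be the eigenvalues of $A$ on $\mathbf 1^\perp$.
The traces of $A$, $A^2$, and $A^3$ give
\begin{equation}\label{eqn:traces}
	\sum\theta_i=-k,\qquad\sum\theta_i^2=k(n-k),\qquad\sum\theta_i^3\geqslant-k^3 .
\end{equation}
Set $x_i=m-\theta_i$.
The numbers $2x_i$ are eigenvalues of $G$, so the $x_i$ are nonnegative and at most $d$ of them are nonzero.

We first bound $k$.
Set $\beta=(n-2k+2m)/n\geqslant2\delta$.
Since $G\mathbf 1=\beta n\mathbf 1$, the matrix $H=G-\beta J$ is positive semidefinite, and $G\circ G=\beta^2J+2\beta H+H\circ H$.
Comparing this with \eqref{eqn:schur} on $\mathbf 1^\perp$ gives $4\beta x_i\leqslant a^2-1$.
Equivalently, $\theta_i\geqslant-s$, where $s=m(m+1)/\beta-m=O(m^2)$.
Expanding the inequality $\sum(m-\theta_i)(\theta_i+s)\geqslant0$ by means of \eqref{eqn:traces} yields
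\[
	k(n-k+m-s)\leqslant(n-1)ms .
\]
It follows that $k=O(m^3)=o(n)$.
Hence $\beta=1+o(1)$, and the same inequality now gives $k\leqslant(1+o(1))m^3$.

Next we bound $n$ in terms of $k$.
By \eqref{eqn:traces},
\[
	\sum x_i=(1+o(1))mn,\qquad\sum x_i^2=(1+o(1))(k+m^2)n .
\]
Since $\sum x_i^2\geqslant(\sum x_i)^2/d$ and $n/d\to\infty$, we have $k/m^2\to\infty$.
Using \eqref{eqn:traces} again, we obtain $\sum x_i^3\leqslant k^3+O(mkn)$.
On the other hand, by the Cauchy--Schwarz inequality,
\[
	\sum x_i^3\geqslant\frac{\bigl(\sum x_i^2\bigr)^2}{\sum x_i}=(1+o(1))\frac{k^2n}{m}.
\]
As $mkn=o(k^2n/m)$, we conclude that $n\leqslant(1+o(1))km\leqslant(1+o(1))m^4$.
\end{proof}

\section{Systems of quadratic size}
\label{sec:quadratic}

De Caen's systems have $\Omega(a^4)$ lines already in dimension $O(a^2)$, but they require $a=2^t+1$.
In this section we obtain the same orders for $a=\ell2^t+1$, where $\ell$ is any fixed integer greater than $1$.
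We start from the mutually unbiased bases attached to $\Z_4$-Kerdock codes~\cite{CCKS}.
The last step, which adds one coordinate for each basis, is the device behind de Caen's construction.

\begin{theorem}\label{thm:quadratic}
Let $\ell\geqslant2$ be an integer, let $r\geqslant2\ell$ be a power of $2$, and set $a=\ell r+1$.
Then $N_{1/a}(3a^2)\geqslant r^4$.
\end{theorem}
\begin{proof}
Let $F=\F_{r^2}$ and let $\operatorname{Tr}\colon F\to\F_2$ be the trace.
Choose a function $q\colon F\to\Z_4$ satisfying
\[
	q(u+v)=q(u)+q(v)+2\operatorname{Tr}(uv).
\]
For instance, lift the matrix of the trace form in some basis to a symmetric integer matrix $B$ and take $q(u)=u^\top Bu \bmod 4$.
The number $g=r^{-1}\sum_{v\in F}i^{q(v)}$ has modulus $1$, because the trace form is nondegenerate.
Since $\operatorname{Tr}$ vanishes on $\F_r$, the function $q$ is additive on $\F_r$.

For $s\in F$, let $K_s$ be the Hermitian Gram matrix of the $r^4$ vectors
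\[
	\Bigl(r^{-1/2}\,i^{q(xu)}(-1)^{\operatorname{Tr}((y+sx)u)}\Bigr)_{u\in F}\in\mathbb C^F,\qquad(x,y)\in F^2 .
\]
Consider its entry at $(x,y)$ and $(x',y')$.
If $x=x'$ then this entry is $r[y=y']$.
Suppose that $w=x+x'\ne0$.
Then $q(xu)-q(x'u)=q(wu)+2\operatorname{Tr}(\sqrt{wx'}\,u)$.
Substituting $v=wu$, we find that the entry is
\[
	r^{-1}\sum_{v\in F} i^{q(v)+2\operatorname{Tr}((\beta+s)v)}=g\,i^{-q(\beta+s)},\qquad\text{where }\beta=\frac{y+y'+\sqrt{wx'}}{w}.
\]
Interchanging $(x,y)$ and $(x',y')$ replaces $\beta$ by $\beta+1$.
Hence $\overline{K_s}=K_{s+1}$.

Let $V$ be an $\F_2$-subspace of $\F_r$ containing $1$, and define
\[
	L_{s,V}=\frac1{|V|}\sum_{t\in V}K_{s+t}.
\]
This matrix is real and positive semidefinite, with rank at most $|V|r^2$.
For $x\ne x'$, its entry is $g\,i^{-q(\beta+s)}$ times the average over $V$ of the character $t\mapsto i^{-q(t)}(-1)^{\operatorname{Tr}((\beta+s)t)}$.
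So the entry is $\pm1$ when $\beta$ lies in one particular coset of
\[
	V^\perp=\{z\in F:\operatorname{Tr}(zt)=0\text{ for all }t\in V\},
\]
and it is $0$ otherwise.
Every coset of $V^\perp$ occurs for a suitable $s$.

Let $2^h\leqslant\ell<2^{h+1}$, and choose subspaces $V\subset V'$ of $\F_r$ that contain $1$ and have dimensions $h$ and $h+1$.
Split $\ell-2^h$ of the $2^h$ cosets of $V^\perp$ into two cosets of $V'^\perp$ each.
This partitions $F$ into $\ell$ cosets.
The sum of the $\ell$ corresponding matrices $L$ has rank at most $2\ell^2r^2$.
Its entries are $\pm1$ for $x\ne x'$ and $\ell r[y=y']$ for $x=x'$.
Finally, add the positive semidefinite matrix with entries $[x=x']$, which has rank $r^2$.
The result is a positive semidefinite matrix of the form \eqref{eqn:gram} with rank at most $(2\ell^2+1)r^2\leqslant3a^2$.
\end{proof}

\begin{remark}
Fix $0<\varepsilon<1/2$.
For large $x$, apply Theorem~\ref{thm:quadratic} with $\varepsilon x/4<r\leqslant\varepsilon x/2$.
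We find an odd integer $a\in[x,(1+\varepsilon)x]$ such that $N_{1/a}(d)=\Theta_\varepsilon(a^4+d)$ for all $d\geqslant3a^2$.
\end{remark}

\section{Open problems}
\label{sec:open}

Three questions are left open by the results above.

\begin{enumerate}[(i)]
	\item What is the order of $N_{1/a}(d)$ for a general odd $a$ when $a^2\leqslant d\leqslant a^3$?

	By Theorem~\ref{thm:quadratic}, it is $a^4$ for special $a$ once $d\geqslant 3a^2$.
	We do not know whether it depends on the arithmetic of $a$.

	\item Is $N_{1/a}(d)=\Omega(ad)$ throughout that range for every odd $a$?

	This is the largest order permitted by Proposition~\ref{pro:threshold} for switching classes containing a sparse graph.

	\item How does $N_{1/a}(d)/a^4$ behave when $a$ is odd and $a^{3.525}\leqslant d=o(a^4)$?

	By Theorems~\ref{thm:upper} and~\ref{thm:regular}, all of its limit points lie in $[1/16,1/2]$.
\end{enumerate}

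\end{document}
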